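# Threshold law and stability of trapped polariton supersolids in photonic crystal waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton condensate trapped in the gap of a photonic crystal waveguide becomes supersolid when parametric scattering fills two counter-propagating side branches. This transition has been described by simulations and by plane-wave theories, whose threshold is set by the side-branch linewidth. Here we treat the finite, inhomogeneous condensate analytically. For the full exciton-photon model we derive an area law that holds at threshold and at every pump power above it. For realistic sizes the threshold is a critical particle number, almost independent of the linewidth. We also prove that a single-lobed condensate supports no drifting modulation. In the limit of a single trapped mode we classify all steady states and prove that the supersolid is linearly stable over a finite range of pump powers, with exactly two zero modes. No attractive interaction is required.

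## Introduction

Exciton-polaritons are light, interacting bosons that condense under continuous pumping and loss [1]. In a photonic crystal waveguide they condense in a long-lived state that the pump spot confines within a band gap [2,3]. Nigro *et al.* [4] predicted that, above a second threshold, this condensate scatters pairs into two side branches of the same energy. The resulting density modulation has a spontaneously chosen position, and the state was named a polariton supersolid. Experiments have since been reported at cryogenic [5] and room temperature [6,7]; see Ref. [8] for a review.

In Ref. [4] the supersolid is found numerically. Its threshold is estimated by keeping one pair of wave vectors, which gives a critical interaction proportional to the side-branch linewidth. Later analytical treatments use plane waves and equate parametric gain to that linewidth [7,9]. Grudinina *et al.* [9] obtained the excitation spectrum of the uniform state and identified two Goldstone branches. They also found that, for weakly populated side modes, one branch grows at long wavelengths, and they rely on a reservoir-mediated attraction to stabilize the phase. With the parameters of Ref. [4], however, a scattered polariton travels about 0.7 mm before decaying, whereas condensates are tens of micrometers wide [5]. The system is far from uniform.

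In this Letter we determine the threshold, profile and stability of the finite supersolid. Several ingredients come from other fields. The oscillation condition "coupling times length equals $\pi/2$" is that of mirrorless parametric oscillators [10–12]. For the Zakharov-Shabat problem, Klaus and Shaw proved the corresponding area bound and showed that real single-lobed potentials confine the eigenvalues to an axis [13]. Pump clamping and phase instability are known for discrete-mode parametric oscillators inside a laser [14]. We extend the arguments of Ref. [13] to the exciton-photon problem, whose coefficients depend on both position and eigenvalue. We then solve the stability problem that couples the propagating pairs to the condensate and its reservoirs.

## Theoretical background

We use the mean-field model of Ref. [4], recalled in the End Matter. It contains two reservoirs, photon fields $A_{m,\pm}$ and exciton fields $X_{m,\pm}$. The index $m=0$ labels the condensate and $m=1$ the side branches. We set the linear coupling $U_{0,1}$ to zero. The equations are then invariant under a global phase rotation, and under opposite rotations $e^{\pm i\phi_L}$ of the $(1,\pm)$ fields, which slide the modulation.

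The $m=1$ equations are linear in the $m=1$ fields, however large these are. Suppose that the reservoirs are stationary and that the $m=0$ fields oscillate at one frequency $\omega_C$. In the rotating frame, the condensate enters through the pair potential
$$\eta(x)=g_{xx}X_{0,+}X_{0,-}/\hbar .$$
Let $v$ be the photon velocity and $\Omega$ the Rabi coupling of the side branches. Let $\delta(x),\Delta(x)$ be their photon and exciton detunings from $\omega_C$, and $\gamma_c(x),\gamma_x(x)$ their net loss rates.

The excitons can be eliminated exactly. Setting $(A_{1,+},A_{1,-}^*)=(a,ib)\,e^{\lambda t+i\int k\,dx}$ gives
$$a'=-Sa+Kb,\qquad b'=Sb-\tilde Ka, \tag{1}$$
where, with $\zeta=\lambda+\gamma_x$ and $D=\zeta^2+\Delta^2-|\eta|^2$,
$$K=\frac{\Omega^2\eta}{vD},\quad \tilde K=\frac{\Omega^2\eta^*}{vD},\quad vS=\lambda+\gamma_c+\frac{\Omega^2\zeta}{D},\quad vk=\frac{\Omega^2\Delta}{D}-\delta. \tag{2}$$

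Equation (1) has two uses. For an unmodulated condensate, its bounded solutions with $\mathrm{Re}\,\lambda>0$ are the pair instabilities. A stationary supersolid of the full nonlinear model is a bounded solution with $\lambda=0$, the coefficients being computed from its own fields.

We assume throughout that the coefficients are even in $x$ and that $\eta$ decays exponentially. We also assume $|\eta|<\Delta$, $\gamma_c\ge0$ and $\gamma_x>0$. The last two conditions say that the side branches do not lase by themselves.

## Results

All proofs are in the Supplementary Material (SM). Denote the coefficients at $\lambda=0$ by $K_0,S_0,k_0$. We define the area, the mean radius and the propagation length as
$$\Theta=\int|K_0|\,dx,\qquad \ell=\frac1\Theta\int|xK_0|\,dx,\qquad L_p=\frac1{\sup S_0}. \tag{3}$$
Let the phase of $\eta$ lie in an interval of width $\beta_0<\pi/2$. For a gap state of the conservative Hamiltonian, time reversal gives $\beta_0=0$. We call a supersolid *fundamental* if $|A_{1,+}|<|A_{1,-}|$ for $x<0$.

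**Result 1 (area law, full model).** *At any pump power, every stationary supersolid has $\Theta\ge\pi/2$. If it is fundamental and $\cos\beta_0>2\ell/L_p$, then*
$$\frac\pi2\le\Theta\le\frac{\pi/2}{\cos\beta_0-2\ell/L_p}. \tag{4}$$
*An unmodulated condensate with $\Theta<\pi/2$ has no real pair eigenvalue $\lambda\ge0$. If $\beta_0=0$ and $\Theta(1-2\ell/L_p)>\pi/2$, it is unstable.*

The threshold therefore stays finite as the linewidth vanishes, in contrast with the criteria of Refs. [4,7,9]. Above threshold, the area of the fundamental state stays clamped within the window (4). For $\ell\ll L_p$, $|\eta|\ll\Delta$, $\gamma_x\ll\Delta$ and nearly uniform $\Delta$, this fixes the number of excitons in the gap state:
$$N_X\simeq\frac{\pi\hbar v}{g_{xx}}\,\frac{\Delta^2}{\Omega^2}. \tag{5}$$
The size and shape of the condensate have dropped out.

The crossover to the uniform theory is explicit for $K_0=K_m\,\mathrm{sech}(x/w)$ and uniform $S_0$. The known solution [15], $a,b=e^{\pm x/2w}\,\mathrm{sech}^{K_mw}(x/w)$, requires $K_m=1/L_p+1/2w$. Plane-wave theories keep only the first term. For the parameters of Ref. [4] and $w=20\ \mu$m, they underestimate the critical coupling by a factor of about 18.

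For $\eta>0$, Eq. (1) also gives the exact form of the side fields:
$$A_{1,+}=C\sin\theta\,e^{i(\Phi+\phi_L)},\qquad A_{1,-}=-iC\cos\theta\,e^{-i(\Phi+\phi_L)}. \tag{6}$$
Here $\theta'=K_0-S_0\sin2\theta$ with $\theta(-\infty)=0$, $C'=S_0C\cos2\theta$, and $\Phi'=k_0$. The phase $\phi_L$ is arbitrary, as in the simulations of Ref. [4]. The pump-induced blueshift changes the local period but cannot pin the pattern.

The modulation would drift if the two side modes had different frequencies. The next result rules this out.

**Result 2 (no drift, full model).** *Let $\eta>0$ and let $\gamma_x$ be uniform. Suppose that $\eta$ and $\eta/(\Delta^2-\eta^2)$ are nonincreasing in $|x|$. Then every eigenvalue of Eq. (1) with $\mathrm{Re}\,\lambda\ge0$ and $|\lambda+\gamma_x|\le\Omega$ is real. In particular, no supersolid has side frequencies $\omega_C\pm\omega$ with $0<\omega^2\le\Omega^2-\gamma_x^2$. If also $\Omega^2\ge2\Delta^2+\gamma_x^2$ everywhere, a condensate with $\Theta<\pi/2$ has no pair instability at any frequency.*

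Mirror symmetry pairs $\lambda$ with $\lambda^*$, so simple real eigenvalues remain real when $\eta$ acquires a small phase variation.

The frequency restriction has a physical origin. For weak $\eta$, negligible losses and uniform $\Delta$, Eq. (2) gives $S=0$ and $|K|=|\eta|/v$ at $\lambda^2=-(\Delta^2+\Omega^2)$. This is a second phase-matched process, which creates one upper and one lower polariton. Its area is $(\Delta/\Omega)^2\Theta$, so it can compete when $\Delta\gtrsim\Omega$. A nonuniform blueshift detunes this process but not the stationary one.

To establish existence and stability we must include the back-action of the pairs. We do so in the single-mode limit derived in the End Matter:
$$\begin{aligned}(\partial_t+\partial_\tau+\Gamma)\,a&=h(\tau)\,\psi^2b,\\ (\partial_t-\partial_\tau+\Gamma)\,b&=h(\tau)\,\psi^{*2}a,\\ \dot\psi&=\tfrac12(\mathcal G-\gamma_0)\psi-2\psi^*\!\int h\,ab^*\,d\tau .\end{aligned} \tag{7}$$
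Here $\psi$ is the gap-state amplitude, $N=|\psi|^2$ its population and $\gamma_0$ its loss rate. The gain $\mathcal G$ comes from the two spatially resolved reservoirs, whose dynamics is retained. The coordinate $\tau\in[-T,T]$ is the travel time along the grating. No pairs enter from outside, so $a(-T)=b(T)=0$. We take $h$ smooth, positive, even and nonincreasing in $|\tau|$.

Let $N_c$ be the unique value of $N$ for which
$$\theta'=Nh-\Gamma\sin2\theta,\qquad\theta(-T)=0,\qquad\theta(T)=\pi/2. \tag{8}$$
Set $\kappa=N_ch$. We measure the pump by the excess gain $\Lambda=\mathcal G(N_c)-\gamma_0$. The stationary gain $\mathcal G(N)$ and the reservoir relaxation frequency $\omega_R$ are given in Eq. (13).

**Result 3 (existence and uniqueness, single mode).** *Consider the solutions of Eq. (7) in which each field has a single frequency and the reservoirs are stationary. For $\Lambda<0$ none is modulated, and the condensate, where it exists, is linearly stable. For $\Lambda>0$ there is a supersolid with $N=N_c$, unique up to the two phase symmetries. It is at rest and feeds the side branches at the rate $\Lambda N_c$. Every other such solution is linearly unstable.*

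**Result 4 (stability, single mode).** *There is an $\omega_*>0$, depending only on $\kappa(\tau)$ and $\Gamma$, with the following property. If $0<\Lambda<\omega_*$ and $\omega_R<\omega_*$, the supersolid has exactly two zero modes, generated by the two symmetries, and all its other modes are damped. For $h\propto\mathrm{sech}(\tau/\tau_0)$ on the whole line, with $\Gamma\tau_0\le3/2$, the same conclusion holds whenever*
$$\frac{6\Lambda}{r}+\frac{4\omega_R^2}{r^2}\le1,\qquad r=2\Gamma+\frac1{\tau_0}. \tag{9}$$

When the profile is stretched at fixed $\Gamma T$, $\omega_*$ scales as the inverse transit time. At the injection rate used for the supersolid patterns of Ref. [4], we estimate the left side of Eq. (9) to be about 0.1. Some upper bound on $\Lambda$ is necessary, since Eq. (7) has a phase instability at large $\Lambda$.

Result 4 is unchanged if $\psi$ acquires a frequency shift, of either sign, that depends on $N$ and on the reservoirs. The attraction invoked for the uniform state [9] is thus unnecessary for a single trapped mode.

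The proof also determines the amplitude mode. If its frequency $\omega_H$ is large compared with the reservoir rates and small compared with the inverse transit time, then
$$\lambda\simeq\pm i\omega_H-\tfrac12\left[\Lambda\chi_0+\mathrm{Re}\,\rho(i\omega_H)\right],\qquad\omega_H^2=\Lambda r+\omega_R^2. \tag{10}$$
The reservoir response $\rho$ and the constants $r,\chi_0$ of a general profile are defined in the SM. The damping $\Lambda\chi_0$ is absent from plane-wave theories. We prove that $\chi_0>0$ for every nonconstant single-lobed profile. For the sech profile with $\Gamma\tau_0\to0$, $\chi_0=2\ln2-1$.

## Summary

We have shown that the supersolid threshold of a small polariton condensate is set by the escape of the scattered pairs, and that a single trapped mode supports a unique stable supersolid over a finite range of pump powers. Three predictions can be tested under continuous-wave pumping:

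1. The condensate population saturates near the value given by Eq. (5).
2. The right-moving fraction of the side emission is $\sin^2\theta(x)$, rising from 0 to 1 across the condensate.
3. The intensity noise has a resonance at the size-dependent frequency (10).

All results are at mean-field level with $U_{0,1}=0$. Results 1 and 2 concern the full model, whereas existence and linear stability are proved only for its single-mode limit. For $\Delta\approx\Omega$, as in Ref. [4], we have not excluded the process involving the upper polariton. We have not addressed superfluid transport.

## End Matter

### Theoretical model

In Ref. [4] a pump $P=P_0e^{-x^2/2\sigma^2}$ feeds an inactive and an active reservoir:
$$\begin{aligned}\dot n_I&=-\gamma_In_I+\gamma_{A\to I}n_A+P,\\ \dot n_A&=-\gamma_An_A+\gamma_{I\to A}n_I-\frac g4n_A\sum_{m,l}\left[(1-\alpha)|A_{m,l}|^2+\alpha|X_{m,l}|^2\right].\end{aligned} \tag{11}$$
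They produce a blueshift $V(x)$. Without noise, the side fields obey
$$\begin{aligned}\dot A_{1,\pm}&=-(\gamma_c+i\delta\pm v\partial_x)A_{1,\pm}-i\Omega X_{1,\pm},\\ \dot X_{1,\pm}&=-(\gamma_x+i\Delta)X_{1,\pm}-i\Omega A_{1,\pm}-i\eta X_{1,\mp}^*.\end{aligned} \tag{12}$$
The detunings are $\delta=\omega_1+V/\hbar-\omega_C$ and $\Delta=\omega_X+V/\hbar-\omega_C$. The net losses are $\gamma_c=\gamma_{ph,1}-g(1-\alpha)n_A/8$ and $\gamma_x=\gamma_X-g\alpha n_A/8$. Thus $\gamma_x$ is uniform for $\alpha=0$; Ref. [4] uses $\alpha=10^{-3}$.

The $m=0$ fields obey the same equations with the branch labels exchanged. In addition, $\dot A_{0,\pm}$ contains the Bragg term $-(iU_{0,0}+\gamma_{int,0})A_{0,\mp}$.

### Single-mode limit

Equation (7) rests on three approximations.

First, the $m=0$ fields are written as $\psi(t)$ times the normalized gap state $\vec u(x)$. This requires $\gamma_0$, $\Lambda$ and $\omega_H$ to be small compared with its distance from the other $m=0$ states. By time reversal, $\eta=g_{xx}|u_X|^2\psi^2/\hbar$ after a constant phase is absorbed, where $u_X$ is either exciton component of $\vec u$.

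Second, $|\eta|$, $|\lambda|$ and $\gamma_x$ are taken small compared with $\Delta$, so that $D\simeq\Delta^2$. Let $c^2=\Delta^2/(\Delta^2+\Omega^2)$ and $d\tau=dx/(vc^2)$, and multiply $a,b$ by $\sqrt v$. Equation (1) with $\lambda\to\partial_t$ becomes the first two lines of Eq. (7), with
$$h=(1-c^2)\,g_{xx}|u_X|^2/\hbar,\qquad\Gamma=c^2\gamma_c+(1-c^2)\gamma_x .$$
To the same order, $X_{1,+}X_{1,-}=-i\Omega^2ab^*/(v\Delta^2)$. Projecting the $m=0$ equations on $\vec u$ then gives the third line.

Third, $V$ is taken as static, $\Gamma$ as constant, and reservoir depletion by the side modes is neglected. The last term of Eq. (11) becomes $-R(x)Nn_A$, with $R\ge0$ fixed by $\vec u$, and $\mathcal G=\int Rn_A\,dx$. With $\gamma_R=\gamma_A-\gamma_{I\to A}\gamma_{A\to I}/\gamma_I>0$, we have
$$\mathcal G(N)=\frac{\gamma_{I\to A}}{\gamma_I}\int\frac{RP\,dx}{\gamma_R+RN},\qquad\omega_R^2\equiv N_c\int R^2n_A\,dx. \tag{13}$$

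### Parameter estimates

From Ref. [4] we take $\hbar v=72.7$ meV µm, $\hbar\Omega=6.8$ meV, $\hbar\gamma_{ph,1}=0.1$ meV, $\hbar\gamma_X=0.01$ meV, $g_{xx}=1$ meV µm, $\hbar g=0.03$ meV µm and $\gamma_{I\to A}/\gamma_I=1/4$. The lower gap edge lies 7.7 meV below the exciton. We choose the representative values $\hbar\Delta=7.5$ meV and $w=20$ µm. Then $L_p\approx670$ µm, $2\ell/L_p\approx0.07$ and $\max|\eta|^2/\Delta^2\approx0.07$.

Equation (5) gives $N_X\approx280$, or $N_c\approx600$. Balancing the exciton loss $2\gamma_XN_X$ against the supply $\sqrt{2\pi}P_0\sigma/4$ gives a threshold $P_0\sigma\approx13$ ps$^{-1}$. This rough figure omits radiative and reservoir losses. The simulations of Ref. [4] place the threshold slightly above 10 ps$^{-1}$.

At $P_0\sigma=50$ ps$^{-1}$ and the same width, $\Lambda\lesssim0.05$ ps$^{-1}$, $\omega_R\lesssim0.06$ ps$^{-1}$ and $r\approx3.2$ ps$^{-1}$.

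## Supplementary Material

### A. Exact elimination of the excitons

Set $(A_{1,+},X_{1,+},A_{1,-}^*,X_{1,-}^*)=(A,X,iB,iY)e^{\lambda t}$ in Eq. (12):
$$\begin{aligned}vA'&=-(\lambda+\gamma_c+i\delta)A-i\Omega X,&(\zeta+i\Delta)X&=\eta Y-i\Omega A,\\ vB'&=(\lambda+\gamma_c-i\delta)B-i\Omega Y,&(\zeta-i\Delta)Y&=\eta^*X+i\Omega B.\end{aligned} \tag{S1}$$
Let $\mathrm{Re}\,\lambda\ge0$. Then $D/\zeta=\zeta+(\Delta^2-|\eta|^2)/\zeta$ has positive real part, so $D\ne0$ and $\mathrm{Re}\,S>0$. The algebraic equations give
$$DX=i\Omega[\eta B-(\zeta-i\Delta)A],\qquad DY=i\Omega[(\zeta+i\Delta)B-\eta^*A].$$
Hence $A'=(ik-S)A+KB$ and $B'=(ik+S)B-\tilde KA$. Removing the common factor $e^{i\int k}$ yields Eq. (1).

Far from the condensate, $v(S\mp ik)=\lambda+\gamma_c\pm i\delta+\Omega^2/(\zeta\pm i\Delta)$ has positive real part. The bounded solutions are therefore the outgoing ones, with $a/b\to0$ at $-\infty$ and $b/a\to0$ at $+\infty$. They decay exponentially.

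### B. Area law

The ratio $z=a/b$ obeys $z'=K-2Sz+\tilde Kz^2$ with $z(-\infty)=0$. Since $\mathrm{Re}\,S>0$ and $|\tilde K|=|K|$, the angle $\theta=\arctan|z|$ satisfies $\theta'\le|K|$. For a bounded solution it must reach $\pi/2$. Every eigenvalue with $\mathrm{Re}\,\lambda\ge0$ thus obeys
$$\int|K|\,dx\ge\pi/2. \tag{S2}$$
For real $\lambda\ge0$ we have $|K|\le|K_0|$. This proves both lower bounds in Result 1.

For real $\lambda$, the mirror image $(b^*(-x),a^*(-x))$ of the solution that is outgoing at $-\infty$ is a solution that is outgoing at $+\infty$. The two match exactly when $|z(0)|=1$, which is therefore the eigenvalue condition. Writing $z=\tan\theta\,e^{i\beta}$ gives
$$\theta'=|K|\cos(\beta-\arg\eta)-S\sin2\theta,\qquad\beta'=2|K|\sin(\arg\eta-\beta)\cot2\theta. \tag{S3}$$

Set $\lambda=0$. For a fundamental solution, $\theta<\pi/4$ on $x<0$. The sector spanned by the values of $\eta$ is then invariant for $z$: at its vertex $z'=K_0$ lies in the sector, and on its edges $\beta'$ points inward. Hence $\cos(\beta-\arg\eta)\ge\cos\beta_0$. Also $\sin2\theta(x)\le2\int_{-\infty}^x|K_0|$, so
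$$\int_{-\infty}^0S_0\sin2\theta\,dx\le\frac2{L_p}\int_{-\infty}^0|xK_0|\,dx=\frac{\Theta\ell}{L_p}.$$
Integrating Eq. (S3) gives
$$\theta(0)\ge\tfrac12\Theta\,(\cos\beta_0-2\ell/L_p). \tag{S4}$$
With $\theta(0)=\pi/4$, this proves Eq. (4).

If $\eta>0$, then $z$ is real, and we define $\theta$ continuously by $z=\tan\theta$. The bound on $\sin2\theta$ still holds, being trivial once $\theta$ has reached $\pi/2$. So Eq. (S4) holds with $\beta_0=0$ and no restriction on $\theta$. If $\Theta(1-2\ell/L_p)>\pi/2$, then $\theta(0)>\pi/4$ at $\lambda=0$. As $\lambda\to+\infty$, $\int|K|\to0$ and so $\theta(0)\to0$. By continuity, $\theta(0)=\pi/4$ for some $\lambda>0$. This completes Result 1.

### C. Absence of drift

Let $\gamma=\mathrm{Re}\,\zeta>0$ and $Q=\mathrm{Re}(A^*B+X^*Y)$. For real $\eta$, Eq. (S1) gives
$$v(A^*B)'=2i\,\mathrm{Im}\lambda\,(A^*B+X^*Y)+\eta(|Y|^2-|X|^2).$$
Integrating the imaginary part gives $\mathrm{Im}\lambda\int Q\,dx=0$. It suffices to show that $\int Q\,dx>0$.

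Equation (S1) also gives the flux balances
$$\begin{aligned}\eta\,\mathrm{Re}(X^*Y)&=\tfrac v2(|A|^2)'+(\mathrm{Re}\lambda+\gamma_c)|A|^2+\gamma|X|^2\\&=-\tfrac v2(|B|^2)'+(\mathrm{Re}\lambda+\gamma_c)|B|^2+\gamma|Y|^2.\end{aligned} \tag{S5}$$
Its algebraic part gives $\Omega^2A^*B=[\eta Y^*-(\zeta^*-i\Delta)X^*][(\zeta-i\Delta)Y-\eta X]$. Taking the real part,
$$\Omega^2Q=W\eta\,\mathrm{Re}(X^*Y)+\gamma\left[\eta(|X|^2+|Y|^2)-2\Delta\,\mathrm{Im}(X^*Y)\right],$$
where
$$W=\frac{\Omega^2-|\zeta|^2}{\eta}+\frac{\Delta^2-\eta^2}{\eta}.$$
By hypothesis, $W$ is positive and nondecreasing in $|x|$.

On $x<0$, the first line of Eq. (S5) yields
$$\Omega^2Q\ge\tfrac v2W(|A|^2)'+\gamma\left[(W+\eta)|X|^2+\eta|Y|^2-2\Delta|X||Y|\right].$$
The bracket is nonnegative, because $(W+\eta)\eta=\Omega^2-|\zeta|^2+\Delta^2\ge\Delta^2$.

We now integrate by parts. The boundary term at $-\infty$ vanishes, since $A'=(ik-S)A+KB$ implies $|A|=O(\eta)$ there. The term $-\int W'|A|^2$ is nonnegative. Treating $x>0$ in the same way with $B$, we obtain
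$$\Omega^2\int Q\,dx\ge\tfrac v2W(0)\left(|A(0)|^2+|B(0)|^2\right)>0 .$$
Hence $\lambda$ is real.

Finally, suppose that $|\zeta|>\Omega$ and $\Omega^2\ge2\Delta^2+\gamma_x^2$. Then $|D|\ge|\zeta|^2-\Delta^2\ge\Delta^2+\gamma_x^2$, so $|K|\le|K_0|$. Equation (S2) excludes such eigenvalues when $\Theta<\pi/2$. Together with Result 1, this proves Result 2.

### D. Steady states of the single-mode model

At fixed $N>0$ the pair eigenproblem is
$$(\lambda+\Gamma+\partial_\tau)a=Nhb,\qquad(\lambda+\Gamma-\partial_\tau)b=Nha. \tag{S6}$$
Its eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are real, by the argument of Ref. [13]. Indeed, $\mathrm{Im}\lambda\int\mathrm{Re}(a^*b)=0$. Moreover, $2Nh\,\mathrm{Re}(a^*b)$ is at least $(|a|^2)'$ and at least $-(|b|^2)'$. Integration by parts with weight $1/h$, as in Sec. C, gives $\int\mathrm{Re}(a^*b)>0$.

For real $\lambda$, set $a/b=\tan\theta$. Then
$$\theta'=Nh-(\Gamma+\lambda)\sin2\theta,\qquad\theta(-T)=0,$$
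and eigenvalues correspond to $\theta(T)=(n+\frac12)\pi$. The angle crosses multiples of $\pi/2$ only upward. At $\lambda=0$, $\theta(T)$ increases strictly from 0 to $\infty$ with $N$. Zero modes therefore occur at a sequence $N_0=N_c<N_1<\dots$. Each is real, unique up to a factor, and satisfies $a_n(\tau)=\pm b_n(-\tau)$.

Raising $\lambda$ lowers $\theta$ as long as $\theta\le\pi/2$. So there is no eigenvalue $\lambda\ge0$ for $N<N_c$. For $N>N_c$, we have $\theta(T)>\pi/2$ at $\lambda=0$ and $\theta(T)<\pi/4$ for $\lambda>N\max h$. There is thus an eigenvalue $\lambda_*>0$, with a positive eigenfunction obeying $a_*(\tau)=b_*(-\tau)$.

Now take a single-frequency solution with $\psi=\sqrt Ne^{-i\omega_0t}$ and nonzero pairs. Removing the factors $e^{-i\omega_0(t-\tau)}$ from $a$ and $e^{i\omega_0(t+\tau)}$ from $b$ gives Eq. (S6) with imaginary $\lambda$. Hence $\lambda=0$ and $N=N_n$. The product $ab^*$ is then real, so the $\psi$ equation gives $\omega_0=0$ and
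$$N[\mathcal G(N)-\gamma_0]=4N\!\int h\,ab^*=|a(T)|^2+|b(-T)|^2+2\Gamma\!\int(|a|^2+|b|^2).$$
This fixes the pair amplitude, and it can be solved exactly when $\mathcal G(N_n)>\gamma_0$. Since $\mathcal G(N)$ decreases, no modulated solution exists for $\Lambda<0$. The $n=0$ solution exists for all $\Lambda>0$.

For $n\ge1$, perturb the pairs by $\epsilon\,(a_*,b_*)e^{\lambda_*t}$. The integral $\int h\,ab^*$ changes by an amount proportional to $(\epsilon\pm\epsilon^*)\int ha_*b_n$. This vanishes for imaginary or real $\epsilon$, according to the parity. The perturbation then solves the linearized equations with $\psi$ and the reservoirs unchanged, so these states are unstable.

The unmodulated condensate has $\mathcal G(N)=\gamma_0$, so $N-N_c$ has the sign of $\Lambda$. Its pair modes are therefore unstable for $\Lambda>0$ and damped for $\Lambda<0$. Its amplitude modes obey $\lambda+\rho(\lambda)=0$ and are damped by Eq. (S11) below. The vacuum is unstable for $\Lambda>0$, because $\mathcal G(0)>\gamma_0$. This proves Result 3.

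### E. Stability analysis

**Linearization.** Let $(a_0,b_0)$ be the positive stationary solution, and define
$$\mu=a_0b_0,\qquad\nu=\kappa(a_0^2+b_0^2),\qquad I=\int\kappa\mu,\qquad r=\frac{\int\nu}{\int\mu}.$$
Then $\mu'=\kappa(b_0^2-a_0^2)$ and $\Lambda=4I/N_c$. Write
$$\psi=\sqrt{N_c}\,e^{\varepsilon/2+i\vartheta},\qquad a=e^{i\vartheta}(a_0+a_1),\qquad b=e^{-i\vartheta}(b_0+b_1).$$
To first order,
$$\begin{aligned}(\partial_t+\partial_\tau+\Gamma)a_1-\kappa b_1&=\varepsilon\kappa b_0-i\dot\vartheta a_0,\\(\partial_t-\partial_\tau+\Gamma)b_1-\kappa a_1&=\varepsilon\kappa a_0+i\dot\vartheta b_0.\end{aligned}$$
We make a ground-state transformation, setting $2\mu p=b_0a_1+a_0b_1$ and $2j=b_0a_1-a_0b_1$. Then $p$ is bounded, $j(\pm T)=0$, and
$$\mu\dot p+j'=\tfrac12\varepsilon\nu,\qquad\partial_tj+\frac\nu\mu j+\mu p'=\tfrac12\varepsilon\mu'-i\dot\vartheta\mu, \tag{S7}$$
$$\dot\varepsilon=\delta\mathcal G-\frac{2\Lambda}I\int\kappa\mu\,\mathrm{Re}\,p,\qquad\dot\vartheta=-\frac\Lambda I\int\kappa\,\mathrm{Im}\,j. \tag{S8}$$
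The real parts (amplitude sector) and the imaginary parts (phase sector) decouple. In each we look for modes $e^{\lambda t}$ with $\mathrm{Re}\,\lambda\ge0$.

Both sectors lead to the problem
$$\lambda\mu p+j'=0,\qquad\mu p'+(\lambda+\nu/\mu)j=f.$$
Multiply the first equation by $p^*$ and the second by $j^*/\mu$, add the real parts and integrate. With $\|j\|^2=\int\nu|j|^2/\mu^2$, this gives
$$\mathrm{Re}\lambda\int\left(\mu|p|^2+\frac{|j|^2}\mu\right)+\|j\|^2=\mathrm{Re}\int\frac{fj^*}\mu. \tag{S9}$$
If $f=0$, then $j=0$, $p$ is constant and $\lambda p=0$. By the Fredholm alternative, the problem with the constraint $\int\mu p=0$ has a unique solution. It is analytic in $\lambda$ on $\mathrm{Re}\,\lambda\ge0$, including at $\lambda=0$.

**Phase sector.** Here $f=(\Lambda/I)\,\mu\int\kappa j$. Equation (S9) and the Cauchy-Schwarz inequality give
$$\|j\|^2\le\Lambda t_\phi\|j\|^2,\qquad t_\phi=\frac1I\left(\int\frac{\mu^2}\nu\int\frac{\kappa^2\mu^2}\nu\right)^{1/2}. \tag{S10}$$
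If $\Lambda t_\phi<1$, then $j=0$. The only modes left are constant $\vartheta$ and constant $p$, which are the global phase and the sliding phase. Neither has a partner growing linearly in time: $\int\mu p$ is conserved, and a stationary $(p,j)$ has $j=0$ and hence $\dot\vartheta=0$.

For general $\Lambda$, the roots of $\Lambda\xi(\lambda)=1$ are eigenvalues, where $\xi=\int\kappa j/I$ is computed with $f=\mu$. Since $\lambda\xi\to1$ as $\lambda\to+\infty$, a positive root exists for sufficiently large $\Lambda$.

**Amplitude sector.** If $\varepsilon=0$, then $\delta\mathcal G=0$, and Eqs. (S8) and (S9) force $p=j=0$. So take $\varepsilon=1$. Integrating the first of Eqs. (S7) shows that $\lambda\ne0$.

The reservoir equations give $\delta\mathcal G=-\rho(\lambda)$, with
$$\rho=N_c\int\frac{R^2n_A}{d}\,dx,\qquad d=\lambda+\gamma_R+RN_c+\frac{\gamma_{I\to A}\gamma_{A\to I}}{\gamma_I}\frac{\lambda}{\lambda+\gamma_I}.$$
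Since $\mathrm{Re}\,d>\mathrm{Re}\,\lambda$ and $|\mathrm{Im}\,d|\ge|\mathrm{Im}\,\lambda|$,
$$\mathrm{Re}\,\rho>0,\qquad|\rho|\le\omega_R^2/|\lambda|. \tag{S11}$$

Define $j_0$ by $j_0'=(\nu-r\mu)/2$ and $j_0(\pm T)=0$. Set $p=r/(2\lambda)+\tilde p$ and $j=j_0+\tilde j$. Then $(\tilde p,\tilde j)$ solves the constrained problem above with
$$f=\mu'/2-(\lambda+\nu/\mu)j_0 .$$
Equation (S8) becomes
$$\lambda+\rho(\lambda)+\Lambda\left[\frac r\lambda+\chi(\lambda)\right]=0,\qquad\chi=\frac2I\int\kappa\mu\tilde p=\frac2{\lambda I}\int\kappa'\tilde j. \tag{S12}$$
Any root with $\mathrm{Re}\,\lambda\ge0$ requires $\mathrm{Re}\,\chi<0$. If $\kappa$ is constant, then $\chi=0$ and there is no such root, so we may take $\omega_*=1/t_\phi$.

**Sign of $\chi_0=\chi(0)$.** Write $(a_0,b_0)=C(\sin\theta,\cos\theta)$ and $y=2\theta-\pi/2$. Then
$$y'=2\kappa-2\Gamma\cos y,\qquad(C^2)'=-2\Gamma C^2\sin y,\qquad y(0)=0,\qquad y(T)=\pi/2 .$$
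On $[0,T)$ we have $0\le y<\pi/2$. Indeed, $y$ could become negative only at a point where $\kappa\le\Gamma$. Since $\kappa$ is nonincreasing, $y$ would then stay nonpositive, contradicting $y(T)=\pi/2$.

At $\lambda=0$ we have $\tilde j=0$ and $\tilde p'=f/\mu$. Using $\mu=\frac12C^2\cos y$ and $\nu=\kappa C^2$, this reads
$$\tilde p'=-\frac{\kappa Z}{\cos^2y},\qquad Z=\sin y\cos y+\frac{4j_0}{C^2}.$$
Because $j_0$ is odd, $Z(0)=Z(T)=0$. Differentiation gives
$$Z'-2\Gamma Z\sin y=F\cos y,\qquad F=4\kappa\cos y-2\Gamma\cos^2y-r,$$
$$F'=4\kappa'\cos y-2(y')^2\sin y\le0. \tag{S13}$$

The function $Ze^{-2\Gamma\int\sin y}$ vanishes at both ends of $[0,T]$. Its derivative has the sign of $F$, which is nonincreasing with $F(T)=-r<0$. It must therefore rise first and fall afterwards, so $Z>0$ on $(0,T)$.

Thus the even function $\tilde p$ decreases strictly in $|\tau|$. Since $\int\mu\tilde p=0$,
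$$\chi_0=\frac1{I\int\mu}\iint\mu(\tau)\mu(\tau')\,[\kappa(\tau)-\kappa(\tau')]\,[\tilde p(\tau)-\tilde p(\tau')]\,d\tau\,d\tau' .$$
This is positive for every nonconstant $\kappa$.

**Conclusion of the proof.** By continuity, $\mathrm{Re}\,\chi>0$ for $|\lambda|\le\omega_1$, with some $\omega_1>0$. Equation (S9) gives
$$\|\tilde j\|\le\left(\int|f|^2/\nu\right)^{1/2}=O(1+|\lambda|).$$
The last expression for $\chi$ in Eq. (S12) then shows that $|r/\lambda+\chi|$ is bounded by a constant $M$ for $|\lambda|\ge\omega_1$. Both $\omega_1$ and $M$ depend only on $\kappa$ and $\Gamma$. A root would need
$$\omega_1\le|\lambda|\le\omega_R^2/\omega_1+\Lambda M .$$
This is impossible when $\Lambda$ and $\omega_R$ are below
$$\omega_*=\min\left\{\frac{\omega_1}{2},\ \frac{\omega_1}{2M},\ \frac1{t_\phi}\right\}.$$

A density-dependent frequency shift of $\psi$ adds to $\dot\vartheta$ a term containing only amplitude variables. The linearized system becomes block triangular, and its spectrum is unchanged. Equation (10) follows from Eq. (S12) with $\chi\simeq\chi_0$ and $\rho\simeq\omega_R^2/\lambda+\mathrm{Re}\,\rho(i\omega_H)$.

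### F. The sech profile

Set $\tau_0=1$, so that $1\le r\le4$. Then $\kappa=\frac r2\,\mathrm{sech}\,\tau$, $\mu\propto\mathrm{sech}^r\tau$, $\nu=r\mu$ and $j_0=0$.

Let $M_r=\int\mathrm{sech}^r\tau\,d\tau$. This function of $r$ is decreasing and log-convex, with $M_{r+2}=rM_r/(r+1)$. Equation (S10) gives
$$t_\phi=\frac{\sqrt{M_rM_{r+2}}}{rM_{r+1}}\le\frac{\sqrt2}r ,$$
so Eq. (9) ensures phase stability. At $\lambda=0$ we have $\tilde p=\frac12\ln\mu+\text{const}$, and therefore
$$\chi_0=r\,\partial_r\ln\frac{M_{r+1}}{M_r}\le r\,\partial_r\ln\frac{M_{r+2}}{M_r}=\frac1{r+1}\le\frac12 .$$
At $r=1$ the first expression equals $2\ln2-1$.

Eliminating $\tilde j$, and setting $s=\lambda(\lambda+r)$, we find
$$(H+s)\,\tilde p=\tfrac12\left[r(r+1)\,\mathrm{sech}^2\tau-r^2\right],\qquad H=-\mu^{-1}\partial_\tau\,\mu\,\partial_\tau .$$
The right side has zero mean with weight $\mu$. The operator $H$ is self-adjoint with this weight. It is unitarily equivalent to the Pöschl-Teller operator
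$$-\partial_\tau^2+\tfrac{r^2}4-\tfrac r2\left(\tfrac r2+1\right)\mathrm{sech}^2\tau .$$
For $r\le4$, its even spectrum consists of the constant zero mode and the continuum $E\ge r^2/4$.

Let $e_E$ be the even continuum states, normalized by $e_E(0)=1$, and let $c_q(E)=\int\mu\,e_E\,\mathrm{sech}^q\tau\,d\tau$. Applying $H$ to $\mathrm{sech}^q\tau$ gives
$$[E+q(q+r)]\,c_q=q(q+r+1)\,c_{q+2}.$$
For large $q$ the integrand concentrates at $\tau=0$, so $c_q>0$. The recursion then gives $c_1,c_2>0$. The spectral weight of $\chi$ is proportional to $c_1c_2$, so
$$\chi(\lambda)=\int_{r^2/4}^\infty\frac{E\,dm(E)}{E+s},\qquad dm\ge0,\qquad\int dm=\chi_0 .$$

If $|\mathrm{Im}\lambda|\le r/2$, then $\mathrm{Re}(E+s)\ge0$. Hence $\mathrm{Re}\,\chi\ge0$, and Eq. (S12) has no root.

If $|\mathrm{Im}\lambda|>r/2$, we use $\mathrm{Re}\,s\ge-(\mathrm{Im}\lambda)^2$ and $|\mathrm{Im}\,s|\ge r|\mathrm{Im}\lambda|$. These give $E/|E+s|\le\sqrt{1+|\lambda|^2/r^2}$. Dividing Eq. (S12) by $\lambda$, a root would require
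$$1\le\frac{\omega_R^2+\Lambda r}{|\lambda|^2}+\Lambda\chi_0\sqrt{\frac1{|\lambda|^2}+\frac1{r^2}}<\frac{4\omega_R^2}{r^2}+\left(4+\frac{\sqrt5}2\right)\frac\Lambda r .$$
This contradicts Eq. (9) and completes the proof of Result 4.
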